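# Exact Curie Law and Macroscopic Moments in Spin-1 Chains with Only Antiferromagnetic Bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Bhatt predicted, from a perturbative renormalization group, that a random spin-1 chain with bilinear and biquadratic exchange can form large moments although none of its bonds is ferromagnetic. We prove this for the full Hamiltonian, for independent bonds with a sufficiently broad distribution of weak Heisenberg couplings. The ground-state spin obeys a central limit theorem, and the variance in that theorem is three times the Curie constant. The constant is positive if and only if some finite cluster has spin at least 2. Any concentration of weak bonds satisfying the Yang–Bhatt condition is enough. We also show that the effect can be much larger than predicted. Chains in which every bond favors a singlet can have a ground-state spin proportional to their length, and arbitrarily close to saturation, with no randomness at all.

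---

Most of what is known about disordered quantum spin chains at low temperature comes from the real-space renormalization group (RG). For antiferromagnetic (AF) Heisenberg couplings it gives a random singlet phase, both for spin 1/2 [1] and, at strong disorder, for spin 1 [2]. When ferromagnetic (F) bonds are mixed in, Westerberg *et al.* [3] found instead that $N$ sites carry a spin of order $\sqrt N$ and that the susceptibility follows a Curie law. Monte Carlo work supports this picture [4], and in that model the Lieb–Mattis theorem [5] fixes the ground-state spin exactly.

Yang and Bhatt [6] argued that a spin-1 chain with biquadratic exchange can reach the same phase with no F bond. Their evidence was perturbation theory and the diagonalization of four spins. The Lieb–Mattis theorem does not apply, since the ground-state spin now depends on the magnitudes of the couplings. Later RG studies found large spins in frustrated ladders [7] and mapped out general isotropic chains [8]. In the spin-1 phase diagram of Quito, Hoyos and Miranda [8], strong disorder in the AF sector leads to random singlet phases, and the large-spin phase is reported when bare F bonds compete. We know of no proof that AF bonds alone produce large moments in a long spin-1 chain.

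Here we give such a proof, together with a necessary and sufficient condition. We then raise the attainable moment from order $\sqrt N$ to $(1-2/n)N$, for any $n\ge3$.

We consider open chains of $N$ spins 1,
$$
H=\sum_{i=1}^{N-1}\left[J_i\,{\bf S}_i\cdot{\bf S}_{i+1}+D_i({\bf S}_i\cdot{\bf S}_{i+1})^2\right]. \tag{1}
$$
The strength and angle $\theta$ of a bond are the polar coordinates of $(J,D)$. In terms of the exchange operator $P^{\rm ex}$ and the singlet projector $P^0$, a bond equals
$$
JP^{\rm ex}-3(J-D)P^0+D. \tag{2}
$$
It is AF for $-3\pi/4<\theta<\pi/2$, and its ground state is a singlet for $-3\pi/4<\theta<\arctan\frac13$. Up to a constant, it is also the sum of a rank-2 tensor coupling and a vector coupling $K\,{\bf S}_i\cdot{\bf S}_{i+1}$, with $K=J-D/2$ [6]. The Yang–Bhatt condition is $K<0$. It holds, for example, for the singlet bonds with $-3\pi/4<\theta<\arctan2-\pi$.

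Write $S_N$ for the ground-state spin, $M=\sum_iS_i^z$, and $\chi_N=\langle M^2\rangle/NT$. Disorder averages are denoted by $\mathbb E$. The letters $c,C$ stand for positive constants independent of $N$ and $T$.

We begin with strong randomness, defined by two assumptions.

**(A)** The bonds are independent and identically distributed, with $|J|,|D|\le1$. With probability $p<1$, the pair $(J,D)$ is drawn from a bounded density $\rho$. Otherwise the bond is a *Heisenberg bond*: $D=0$, $J>0$, and $\ln J$ has a bounded density.

**(B)** Define the *depth* of a Heisenberg bond as $\max\{0,\ln\ln(1/J)\}$, and that of any other bond as 0. The probability $u(y)$ of a depth greater than $y$ is positive, and $|u'(y)|\le Cu(y)^{41}$ for $y>0$.

Assumption (B) restricts only the weakest bonds. It holds if the Heisenberg bonds have ${\rm Prob}(J<x)\propto[\ln\ln(1/x)]^{-a}$ for small $x$, with $0<a\le1/40$. No bond vanishes, so the chain is connected.

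**Theorem 1.** *Under (A) and (B), the ground state is almost surely a single multiplet, and there is a constant $\sigma\ge0$ with the following properties.*

*(i) $S_N/\sqrt N$ converges in distribution to the modulus of a centered Gaussian of variance $\sigma^2$.*

*(ii) For each $T$, almost surely, $\limsup_{N\to\infty}|T\chi_N-\sigma^2/3|$ is at most a nonrandom quantity that vanishes as $T\to0$.*

*(iii) $\sigma>0$ if and only if ${\rm Prob}(S_n\ge2)>0$ for some finite $n$.*

*(iv) If $p>0$, and $\rho$ is positive on an open circular sector with apex at the origin in which $K<0$, then $\sigma>0$. If $K>|D|/2$ on every bond, then $S_N\le1$ and $\sigma=0$.*

The proof rests on a label for segments that multiplies when segments are weakly joined. Take a segment with sites $1,\dots,n$, and a level $E$ that consists of one multiplet of spin $s$. If $s>0$, the end spins act within the multiplet as $\alpha{\bf S}$ and $\beta{\bf S}$, where ${\bf S}$ is the total spin, $\alpha$ refers to site 1 and $\beta$ to site $n$. If $s=0$, put
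$$
\kappa=\langle S_1^z(H-E)^{-1}S_n^z\rangle ,
$$
where the inverse omits the level itself. Call the level *regular* if $\alpha\beta\ne0$ or $\kappa\neq0$, respectively. The *type* of a segment with a regular ground level is
$$
(\mu,\tau)=\begin{cases}(s\,{\rm sgn}\,\alpha,\ -{\rm sgn}\,\alpha\beta),&s>0,\\ (0,\ -{\rm sgn}\,\kappa),&s=0.\end{cases} \tag{3}
$$
A single site has type $(1,-1)$.

Join two such segments by a Heisenberg bond $\epsilon>0$, and mark the right one with primes. We claim that for small enough $\epsilon$ the result has type
$$
(\mu,\tau)(\mu',\tau')=(\mu+\tau\mu',\ \tau\tau'). \tag{4}
$$
This is the multiplication law of the infinite dihedral group.

If $s,s'>0$, the first-order Hamiltonian is $\epsilon\beta\alpha'\,{\bf S}\cdot{\bf S}'$. In a multiplet of total spin $\tilde s>0$, the projection theorem gives, as $\epsilon\to0$,
$$
\tilde\alpha\to\alpha\,\frac{\tilde s(\tilde s+1)+s(s+1)-s'(s'+1)}{2\tilde s(\tilde s+1)} . \tag{5}
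$$
The same formula with $s\leftrightarrow s'$ gives $\tilde\beta/\beta'$. If $\tilde s=0$, then $\tilde\kappa$ is dominated by the triplet at distance $\epsilon\beta\alpha'$.

If one segment is a singlet, a perturbation $xS^z$ at one of its ends induces $\langle S^z\rangle=-2\kappa x$ at the other, to first order. If both are singlets, end perturbations $x$ and $x'$ therefore produce a term $4\epsilon\kappa\kappa'xx'$ in the energy, which must equal $-2\tilde\kappa xx'$.

The table collects the leading behavior, with $\sim$ meaning equality up to a positive factor. Each row agrees with Eq. (4), which proves the claim.

| Case | $\tilde s$ | End data |
|---|---|---|
| $s,s'>0$; $\beta\alpha'<0$ | $s+s'$ | $\tilde\alpha\sim\alpha$, $\tilde\beta\sim\beta'$ |
| $s,s'>0$; $s\ne s'$; $\beta\alpha'>0$ | $\lvert s-s'\rvert$ | $\tilde\alpha\sim(s-s')\alpha$, $\tilde\beta\sim(s'-s)\beta'$ |
| $s=s'>0$; $\beta\alpha'>0$ | $0$ | $\tilde\kappa\simeq-s(s+1)\alpha\beta'/(3\epsilon\beta\alpha')$ |
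| $s=0<s'$ | $s'$ | $\tilde\alpha\simeq-2\epsilon\kappa\alpha'$, $\tilde\beta\simeq\beta'$ |
| $s'=0<s$ | $s$ | $\tilde\alpha\simeq\alpha$, $\tilde\beta\simeq-2\epsilon\kappa'\beta$ |
| $s=s'=0$ | $0$ | $\tilde\kappa\simeq-2\epsilon\kappa\kappa'$ |

We next determine how weak the joining bond must be. An algebraic argument does this without any estimate of higher orders. Restrict an $n$-site segment to $M=0$, where each multiplet appears once. Let $f(z)=\det(z-H)$, let ${\cal A}(z)$ be the adjugate of $z-H$, and let $Q=\prod_{s=1}^n[s(s+1)-{\bf S}^2]$, a nonzero multiple of the singlet projector. Define
$$
\begin{aligned}
\varphi(z)&={\rm Tr}[({\bf S}_1\!\cdot{\bf S}){\cal A}]\;{\rm Tr}[({\bf S}_n\!\cdot{\bf S}){\cal A}]+{\rm Tr}[Q{\cal A}]\,\frac{d}{dz}{\rm Tr}[S_1^z{\cal A}S_n^z{\cal A}],\\
F&=\det f'(H)\,\det\varphi(H).
\end{aligned} \tag{6}
$$
At a simple eigenvalue $E$, the matrix ${\cal A}(E)$ is $f'(E)$ times the eigenprojector. Thus $\varphi(E)$ is a nonzero multiple of $f'(E)^2\alpha\beta$ if $s>0$, and of $f'(E)^3\kappa$ if $s=0$. So $F\ne0$ exactly when every level is a single regular multiplet. In particular, the type is constant along any path of couplings on which $F\ne0$.

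The operators ${\bf S}_i\cdot{\bf S}_j$ have integer entries in the $S^z$ basis. Equation (6) involves a bounded number of determinants and traces, of size at most $3^n$. Hence $F$ is a polynomial in the couplings with integer coefficients and degree at most $e^{Cn}$. The sum $\|F\|$ of the moduli of its coefficients is at most $\exp(e^{Cn})$.

This polynomial does not vanish identically, even when all $D_i=0$. To see this, start from one site and add sites one at a time by sufficiently weak Heisenberg bonds. The formulas above apply to excited levels as well. A regular singlet becomes a regular triplet, by the fourth row. A regular level with $s\ge1$ splits at first order into $\tilde s=s-1,s,s+1$. For $\tilde s\ge1$, both numerators $\tilde s(\tilde s+1)\pm[s(s+1)-2]$ from Eq. (5) are nonzero. For $\tilde s=0$, the formula in the third row holds for either sign of $\beta\alpha'$ and gives $\tilde\kappa\neq0$. This completes the induction. By (A), every segment almost surely has $F\neq0$, and so has a type.

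Now fix which bonds of an $N$-site chain are Heisenberg. For each subsegment consider the polynomial $\det f'(H)$. For each of its Heisenberg bonds, consider also the lowest nonzero coefficient of $F$ in powers of that coupling. This gives at most $2N^3$ nonzero integer polynomials $G$.

We bound them from below by a standard root-avoidance argument. Factor $G$ in its last variable, factor the leading coefficient in the preceding variable, and continue until a nonzero integer remains. By (A), a variable lies within $\eta$ of a given root with probability at most $C\eta$. For a Heisenberg coupling $J$, the same holds with the distance $\eta J$. Take $\eta=e^{-C'N}$ with $C'$ large. Then, with probability at least $1-e^{-N}$, all the polynomials obey
$$
|G|\ge\left[\eta\exp(-e^{y})\right]^{e^{CN}},
$$
where $y\ge0$ is the greatest depth among the bonds entering $G$.

On this event there are two consequences, with a constant $b$ that depends only on the distribution. First, $|\det f'(H)|$ is a product of at most $9^N$ level differences, each at most $12N$. A subsegment whose depths are at most $y$ therefore has a gap
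$$
\Delta\ge\exp(-e^{y+bN}). \tag{7}
$$
Second, if $F=\epsilon^kG+O(\epsilon^{k+1})$ in one coupling $\epsilon$, then $F\ne0$ for all $0<\epsilon<|G|/\|F\|$. Throughout that interval the type keeps its small-$\epsilon$ value. Thus Eq. (4) holds *exactly* across any bond whose depth exceeds $bN$ plus the greatest other depth in the subsegment.

Fix $y>0$ and put $u=u(y)$. Call a bond *weak* if its depth exceeds $y$, and call the pieces between weak bonds *$u$-clusters*. Suppose that the depths of the weak bonds differ from each other, and from $y$, by more than $bN$. We may then cut them in order of decreasing depth, and the type of every subsegment is the product of the types of its pieces. By (B), this conclusion fails with probability at most
$$
e^{-N}+CN^3u^{41}. \tag{8}
$$

The problem is now one of random walks. On a half-infinite chain the $u$-clusters are independent and identically distributed, with geometric lengths of mean $1/u$. Let $(\mu_j,\tau_j)$ be their types. The product of the first $k$ types has first component
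$$
X_k=\sum_{j\le k}\tau_1\cdots\tau_{j-1}\mu_j .
$$
A cluster is a single site with probability $u$, so $1-\mathbb E\tau\ge2u$. Put $\nu=\mathbb E\mu/(1-\mathbb E\tau)$, so that $|\nu|\le u^{-2}/2$. The variables $\xi_j=\mu_j+(\tau_j-1)\nu$ have mean zero. Hence
$$
Y_k=\sum_{j\le k}\tau_1\cdots\tau_{j-1}\xi_j=X_k+\nu(\tau_1\cdots\tau_k-1)
$$
is a martingale whose increments have constant conditional variance. With $\sigma_u^2=u\,\mathbb E\xi^2$,
$$
|X_k-Y_k|\le u^{-2},\qquad \mathbb EY_k^2=k\sigma_u^2/u. \tag{9}
$$

We show that $\sigma_u$ converges as $u\to0$. Let $v(u)^2=u\,\mathbb E\mu^2$, and take $u^8/2\le u_1\le u^8$. The first $u_1$-cluster consists of $k$ of the $u$-clusters, where $k$ is independent of them and has mean $u/u_1$. Its spin $S$ and the number $|X_k|$ are both at most its length.

Apply Eq. (8) with $N=\lceil u^{-9}\rceil$. Lengths above $N$ contribute less than any power of $u$, so
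$$
u_1\,\mathbb E(S-|X_k|)^2\le Cu^8N^5u^{41}\le Cu^4 .
$$
Equation (9) and the triangle inequality now give $|v(u_1)-\sigma_u|\le Cu^2$. Thus $v$ varies by at most $Cx^{1/4}$ on each interval $[x/2,x]$. Summing over dyadic intervals shows that $v$ has a finite limit $\sigma$, and that
$$
|\sigma-\sigma_u|\le Cu^2. \tag{10}
$$

We can now prove (iii). If $S_n\le1$ almost surely for all $n$, then $v(u)^2\le u$ and $\sigma=0$. Conversely, suppose that some type $g=(\mu_*,\tau_*)$ other than $(0,1)$ and $(1,-1)$ occurs with positive probability. This covers any cluster of spin at least 2. For small $u$, a $u$-cluster has type $g$ with probability at least $cu$.

Group the clusters in consecutive pairs. With probability at least $cu^2$, a pair has the types $g$ and $(1,-1)$, in either order with equal probability. The two orders give the products
$$
(\mu_*+\tau_*,\,-\tau_*)\qquad\text{and}\qquad(1-\mu_*,\,-\tau_*).
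$$
These have equal second components and different first components. Conditional on everything but these orders, each such pair adds an independent term of variance at least 1 to $X_k$. Hence $\mathbb EX_k^2\ge cu^2k$ for even $k$, and Eq. (9) gives $\sigma_u\ge cu^{3/2}$. For small $u$ this exceeds the error in Eq. (10), so $\sigma>0$.

For (iv), take a Heisenberg dimer with coupling $J_2$. It has $\kappa=-2/(3J_2)$. Attach a site on its left by a much weaker bond with vector coupling $K_1$. The rank-2 part excites the dimer to spin 2, and so does not contribute to $\langle S_3^z\rangle$ at first order. The ground state is a triplet with
$$
\alpha\simeq1,\qquad\beta\simeq 4K_1/(3J_2). \tag{11}
$$
This is the decimation rule of Ref. [6]. For $K_1<0$ the type is $(1,+1)$, and it persists for nearby couplings. Under the first hypothesis of (iv) it therefore has positive probability, and $\sigma>0$.

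The condition $K>|D|/2$ means $J>0$ and $J>D$. Here we use Kennedy's observation that the Hamiltonian can be given nonpositive off-diagonal elements [9]. In the Cartesian basis $a=x,y,z$, one has $3P^0=\sum_{a,a'}|aa\rangle\langle a'a'|$. Multiply each basis word by $(-1)^{\text{number of inversions}}$. Exchanging unequal neighbors changes this sign, while replacing $aa$ by $a'a'$ does not. All nonzero off-diagonal elements of Eq. (2) thus become negative.

These moves connect any two words whose three letter counts have the same parities, and there are at most four such classes. By the Perron–Frobenius theorem there are at most four ground states. Hence $S_N\le1$, which completes (iv).

For (i), take $u=N^{-1/9}$, so that the probability (8) tends to zero. The number $k$ of complete clusters satisfies $k/Nu\to1$ in probability. The length of the last piece and the difference $X_k-Y_k$ are $o(\sqrt N)$ in probability. Kolmogorov's inequality lets us replace $Y_k$ by $Y_{\lfloor Nu\rfloor}$. For $Y_{\lfloor Nu\rfloor}/\sqrt N$, the conditional variances of the increments sum to $\sigma^2+o(1)$, and their fourth moments sum to at most $Cu^{-7}/N\to0$. The martingale central limit theorem [10] gives (i).

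For (ii), choose $y=\ln[2\ln(1/T)]$, so that the weak bonds are the Heisenberg bonds with $J<T^2$. Let $n_i$ and $M_i$ be the length and magnetization of cluster $i$. Let $\langle\cdot\rangle_0$ and $Z_0$ refer to the chain with the weak bonds removed.

Expand ${\rm Tr}(M_iM_je^{-H/T})/Z_0$ in a Dyson series in the weak bonds, and collect terms by the set of bonds that occur. Each term factorizes over the intervals of clusters that this set connects. By rotational symmetry, it vanishes unless $i$ and $j$ lie in one interval. If that interval has $l$ internal weak bonds, Hölder's inequality bounds its factor by $n_in_j(e^{2T}-1)^l$.

Summing over everything outside the interval rebuilds the partition function with at most $l+2$ weak bonds removed. This differs from the full partition function by a factor between $e^{\pm2T(l+2)}$. At most $l+1$ intervals of that size contain $i$. For small $T$ we obtain
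$$
|\langle M_iM_j\rangle-\delta_{ij}\langle M_i^2\rangle_0|\le n_in_j(CT)^{\max(1,|i-j|)} .
$$
The total error in $\langle M^2\rangle$ is at most $CT\sum_in_i^2$. By the law of large numbers, almost surely,
$$
\limsup_{N\to\infty}\left|T\chi_N-u\,\mathbb E\langle M_1^2\rangle_0\right|\le CT/u. \tag{12}
$$
Assumption (B) makes $u^{-40}$ Lipschitz in $y$. Thus $u\ge cy^{-1/40}$, and $T/u\to0$.

It remains to show that the clusters are frozen. Put $N_0=\lceil u^{-2}\rceil$. The Lipschitz bound also gives $u(y-bN_0-2)\le2u$ for small $T$. So, except with probability $O(u^{37})$, the first cluster has at most $N_0$ sites, has no depth in $[y-bN_0-2,\,y]$, and obeys Eq. (7) with $N=N_0$.

Its gap is then at least $\exp(-e^{y-2})\ge\sqrt T$. Consequently $\langle M_1^2\rangle_0$ differs from the ground-state value $S(S+1)/3$ by at most $N_0^23^{N_0}e^{-1/\sqrt T}\to0$. The exceptional event contributes $o(1)$, by the Cauchy–Schwarz inequality. Finally, $u\,\mathbb ES^2=v(u)^2\to\sigma^2$ and $u\,\mathbb ES\le\sqrt u\,v(u)\to0$. With Eq. (12), this completes the proof of Theorem 1.

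We turn to couplings that are bounded away from zero, and that need not be random.

**Theorem 2.** *(a) Fix $\Lambda\ge1$ and a compact set $\Theta$ of angles with $K<0$. There are $\epsilon_1,\epsilon_2>0$ with the following property. Let the bonds $3j+1$ have angles in $\Theta$ and strengths in $[\epsilon_1,\Lambda\epsilon_1]$. Let the bonds $3j+2$ and $3j+3$ be Heisenberg, with $J$ in $[1,\Lambda]$ and $[\epsilon_2,\Lambda\epsilon_2]$, respectively. Then $S_N=N/3$ for every such choice and every multiple $N$ of 3.*

*(b) For each $n\ge3$ there is a chain of period $n$, every bond of which has a singlet as its unique ground state, such that $S_N=(1-2/n)N$ for every multiple $N$ of $n$.*

Both parts follow from one statement, which we prove below. *Take $L$ cells from a compact family of $n$-site segments of type $(s,+1)$, with $s\ge1$. Join them by Heisenberg bonds $\epsilon\lambda_j$, with $1\le\lambda_j\le\Lambda$. For small $\epsilon>0$, independent of $L$, the ground state is a single multiplet of spin $sL$.*

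For (a), the cells are those of Eq. (11). For (b), first join $n-1$ sites by bonds with $J=D=-1$. By Eq. (2), their ground states are the symmetric tensors. These contain each spin $k=n-1,n-3,\dots$ once, and on them each ${\bf S}_i$ projects to ${\bf S}/(n-1)$.

Attach site $n$ by a weak Heisenberg bond $J'$. For $k\ge1$, the lowest first-order energy is $-J'(k+1)/(n-1)$, at total spin $k-1$. So $k=n-1$ is selected, and the type is $(n-2,+1)$. Now lower $D$ slightly on the first $n-2$ bonds. The type is unchanged, and each of these bonds acquires a unique singlet ground state.

The difficulty in the statement is uniformity in $L$, because the chain is gapless. We adapt the method developed for gapped systems in Ref. [11], using the fact that a uniform field opens a gap without changing any eigenvector. A related stability problem for Hubbard ferromagnets was treated by Tasaki [12].

Write $H=\sum_j(H_j+\epsilon V_j)$, where the cell Hamiltonian $H_j$ has ground energy zero and $V_j$ joins cells $j$ and $j+1$. Let $\Omega$ be the product of the highest-weight ground states of the cells. For an interval $I$ of cells, let $\Pi_I$ project onto the states in which those cells are in their ground multiplets with total spin $s|I|$. Put $q_j=1-\Pi_{\{j,j+1\}}$.

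Call an operator *localized at $j$* if it is uniformly bounded and its normalized partial traces onto the cells within distance $r$ of $j$ approximate it faster than any power of $r$. All bounds are to be uniform in $j$, $L$ and $\epsilon$. We use three published facts.

1. A sum of single-cell terms with unique ground states and gaps at least $B$ keeps a unique ground state, with gap at least $B/2$, under sufficiently small nearest-neighbor perturbations. The allowed size is independent of $L$ [13].
2. Along such a path $H(\epsilon)$, the ground state is $U(\epsilon)$ applied to the initial one. Here $dU/d\epsilon=i\Gamma U$ and $\Gamma=\int dt\,W(t)e^{itH}(dH/d\epsilon)e^{-itH}$. The real function $W$ is bounded, depends only on $B$, and decays faster than any power. There is also a real $w(t)$ with such decay, with $\int w=1$, whose Fourier transform vanishes for $|\omega|\ge B/2$ [14].
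3. By Lieb–Robinson bounds, localization at $j$ is preserved by conjugation with $U$, and by time evolution with constants polynomial in $|t|$. It is also preserved by commutators with $\sum_iO_i$, where $O_i$ is localized at $i$ [14,15].

For a small fixed $B>0$, facts 1 and 2 apply to $H-BM$, whose ground state is $\Psi=U\Omega$. The field commutes with $H$ and with each $V_j$, so it drops out of $\Gamma$. *Hence $U$ is rotationally invariant*, and $\Psi$ is an eigenvector of $H$ with some energy $E$. We can write $U^\dagger HU-E=\sum_j\Phi_j$, with
$$
\Phi_j=U^\dagger\!\int\! dt\,w(t)\,e^{itH}(H_j+\epsilon V_j)e^{-itH}\,U-\langle\Psi|H_j+\epsilon V_j|\Psi\rangle .
$$
Each $\Phi_j$ is Hermitian and rotationally invariant. The choice of $w$ gives $\Phi_j\Omega=0$ for all small $\epsilon$.

By Duhamel's formula, differentiating $\Phi_j$ in $\epsilon$ involves only the operations of fact 3 and integrals with rapidly decaying weights. Taylor's theorem then gives
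$$
U^\dagger HU-E=\sum_j\left(H_j+\epsilon\tilde V_j+\epsilon^2R_j\right). \tag{13}
$$
The remainder $R_j$ is Hermitian, invariant and localized at $j$, and $R_j\Omega=0$. The first-order term is
$$
\tilde V_j=V_j+i[H_j+H_{j+1},\Gamma_j]-\langle\Omega|V_j|\Omega\rangle ,
$$
where $\Gamma_j$ is the contribution of $V_j$ to $\Gamma$ at $\epsilon=0$. It acts only on cells $j$ and $j+1$.

The case $L=2$ shows that $\tilde V_j\Omega=0$, so by symmetry $\tilde V_j=q_j\tilde V_jq_j$. Let ${\bf S}$ and ${\bf S}'$ be the total spins of the two cells. Projected on the product of their ground multiplets, $\tilde V_j$ equals $\lambda_j|\beta_j\alpha_{j+1}|(s^2-{\bf S}\cdot{\bf S}')\ge cq_j$, because $\beta_j<0<\alpha_{j+1}$. Off that subspace, $H_j+H_{j+1}\ge c$. Bounding the cross terms by the Cauchy–Schwarz inequality, we get for small $\epsilon$
$$
\tfrac12(H_j+H_{j+1})+\epsilon\tilde V_j\ge c\epsilon\,q_j . \tag{14}
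$$

To control the remainders we need, for $|I|\ge2$,
$$
1-\Pi_I\le C|I|^4\sum_{i,i+1\in I}q_i . \tag{15}
$$
Both sides commute with the ground-multiplet projector of each cell, and the sum is at least 1 if any cell in $I$ is excited. Otherwise, represent each cell by $2s$ symmetrized spins 1/2. Then $\Pi_I$ is the average over all permutations of these spins. Each permutation is a product of at most $C|I|^2$ adjacent transpositions, and each transposition moves a vector $\psi$ by at most $2\max_i\|q_i\psi\|$. The triangle inequality gives Eq. (15).

Let $R^{(r)}$ be the partial trace of $R_j$ onto the interval $I_r$ of radius $r\ge1$, and let $\delta_r=\|R_j-R^{(r)}\|$. It is invariant and $\|R^{(r)}\Omega\|\le\delta_r$, so Schur's lemma gives $\|R^{(r)}\Pi_{I_r}\|\le\delta_r$. Thus $(1-\Pi_{I_r})R^{(r)}(1-\Pi_{I_r})$ is within $3\delta_r$ of $R_j$.

Successive differences of these operators express $R_j$ as a sum over $r$. The $r$th term is annihilated by $\Pi_{I_r}$, and its norm decays faster than any power. Equation (15) then yields $\sum_jR_j\ge-C\sum_jq_j$. Combining this with Eqs. (13) and (14),
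$$
U^\dagger HU-E\ge(c\epsilon-C\epsilon^2)\sum_jq_j . \tag{16}
$$
The left side vanishes on the multiplet of $\Omega$, and that multiplet is the entire kernel of $\sum_jq_j$. This proves Theorem 2.

These chains also respond to a field more strongly than a Curie paramagnet. In Eq. (16), drop the terms between successive groups of $r$ cells. By Eq. (15), each group contributes a factor at most $2sr+1+3^{nr}e^{-c/Tr^4}$ to the resulting bound on ${\rm Tr}\,e^{-(H-E)/T}$. Take $r$ to be a small multiple of $T^{-1/5}$. In any field $B>0$ the trace is at least $e^{BsL/T}$, and its logarithm is convex in $B$. For small $T$ it follows that
$$
\liminf_{N\to\infty}\frac{\langle M\rangle}{N}\ge\frac sn-\frac{CT^{6/5}\ln(1/T)}{B}. \tag{17}
$$
The full moment therefore appears in fields $B=T^\gamma$ with $1<\gamma<6/5$, where a Curie response proportional to $B/T$ would vanish.

The two theorems have a common origin. Weakly joined single sites generate only the types $(0,1)$ and $(1,-1)$, a subgroup of order two, so their moments stay bounded. A bond with $K<0$ can polarize the far end of a singlet against the total spin, which adds an element of infinite order. Such elements add diffusively when placed at random, and linearly when placed periodically. The instability, which Ref. [6] attributes to randomness, needs only unequal energy scales. Theorem 1 also shows that a mixture of angles from $-3\pi/4<\theta<\pi/4$, the range assigned to a random singlet phase in Ref. [8], need not lie in that phase.

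To conclude, we have proved that spin-1 chains with only AF bonds can have $\sqrt N$ moments and an exact Curie law, and can even be nearly saturated ferrimagnets. Two questions remain open. Theorem 1 requires the very broad tail (B), and we have not proved it for power-law distributions. For bonds with $0\le K\le|D|/2$, part (iii) reduces the existence of large moments to that of a single finite cluster of spin at least 2, but we do not know whether such a cluster exists.

---

[1] S.-k. Ma, C. Dasgupta and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979); R. N. Bhatt and P. A. Lee, *ibid.* **48**, 344 (1982); D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[2] R. A. Hyman and K. Yang, Phys. Rev. Lett. **78**, 1783 (1997); C. Monthus, O. Golinelli and Th. Jolicoeur, *ibid.* **79**, 3254 (1997).

[3] E. Westerberg, A. Furusaki, M. Sigrist and P. A. Lee, Phys. Rev. Lett. **75**, 4302 (1995); Phys. Rev. B **55**, 12578 (1997).

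[4] B. Frischmuth and M. Sigrist, Phys. Rev. Lett. **79**, 147 (1997).

[5] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[6] K. Yang and R. N. Bhatt, Phys. Rev. Lett. **80**, 4562 (1998), cond-mat/9712252.

[7] J. A. Hoyos and E. Miranda, Phys. Rev. B **69**, 214411 (2004).

[8] V. L. Quito, J. A. Hoyos and E. Miranda, Phys. Rev. Lett. **115**, 167201 (2015), arXiv:1404.1924; Phys. Rev. B **94**, 064405 (2016), arXiv:1512.04542.

[9] T. Kennedy, J. Phys.: Condens. Matter **6**, 8015 (1994).

[10] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic, New York, 1980), Corollary 3.1.

[11] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); S. Michalakis and J. P. Zwolak, *ibid.* **322**, 277 (2013).

[12] H. Tasaki, J. Stat. Phys. **84**, 535 (1996).

[13] D. A. Yarotsky, J. Stat. Phys. **118**, 119 (2005). See also J. Fröhlich and A. Pizzo, arXiv:1812.02457.

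[14] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012), Secs. 2 and 4.

[15] S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
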